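# Politeness on Both Sides: An Exact Hybrid Combination Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybrid combination theorem of Sheng et al. treats some shared sorts as in the Nelson–Oppen method and requires one fixed theory to be polite on all the others. We strengthen it in three ways. First, politeness may be divided between the two theories, each being polite on sorts whose sizes the other controls. The only obstacle is a form of circularity, which we call a common critical set. Second, the resulting theorem is exact. For every division of the sorts and of the possible critical sets, each of the two classes of theories involved consists precisely of the theories that can be combined with every member of the other. Third, in the original setting and its two-sided analogue, only shared variables need to be arranged, and one counter per polite sort accounts for all other variables. The resulting number of guesses is optimal.

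## 1 Introduction

Two decision procedures for theories with disjoint signatures must agree on which shared variables are equal and on how large each shared sort is. The Nelson–Oppen method [5] guesses an arrangement for the first purpose and assumes that both theories are stably infinite for the second. Polite combination [8, 3] leaves one theory unrestricted and asks the other to accept all sufficiently large sizes. Sheng et al. [10, 11] blended the two methods. They split the shared sorts into sets $I$ and $P$. The first theory is stably infinite on $I$. The second is strongly polite on $P$ and can make $I$ infinite without disturbing $P$.

In that theorem the second theory is necessarily stably infinite on every shared sort. So the theorem does not apply, for instance, when each theory has a finite sort that the other uses as a parameter. It also leaves open whether its hypotheses, or the number of arrangements it examines, can be reduced.

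This paper addresses all three points.

First, we split the shared sorts into three sets $I,P_1,P_2$ and ask the $i$th theory to be polite only on $P_i$. Sizes may now depend on each other in both directions. A maximality argument shows that the two theories can nevertheless agree on sizes whenever their bounds are compatible. Compatibility is decidable unless some set of sorts is *critical* for both theories (Theorem 2). The case $P_1=\emptyset$ is the setting of [10], and it has no critical sets.

Second, we prove that no hypothesis can be weakened on either side (Theorem 3). A theory that violates its hypothesis has an undecidable combination with some admissible partner. For $P_1=\emptyset$ this characterizes the theories that can be combined with every decidable theory that is stably infinite on $I$.

Third, suppose a polite sort has $v$ shared variables and $p$ further variables in the witness formula. The method of [10] considers $\mathrm{Bell}(v+p)$ arrangements of them. We show that $\mathrm{Bell}(v)\cdot(p+1)$ guesses suffice, and that no method based on a common guess can use fewer in general (Theorems 4 and 5).

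*Related Work:* Shiny combination [13] introduced the idea of passing minimal cardinalities between solvers. Casal and Rasga [2] proved that shininess and strong politeness coincide for decidable many-sorted theories, and our Lemma 2 is a variant of their result. Jovanović and Barrett [3] studied how much politeness survives a combination, so that the method can be iterated. The smoothness requirement of polite combination was relaxed to stable infiniteness in [17], and the relaxed requirement was shown to be equivalent to the original one in [7].

The closest work on necessity is by Przybocki, Toledo and Zohar [6]. They define a Galois connection between classes of decidable theories and prove that Nelson–Oppen, shiny and gentle combination are sharp. Further sharp theorems appear in [15, 16]. These three papers are one-sorted, and [6, 15] leave the many-sorted case as future work. We borrow their method of test theories, including the use of halting times, which goes back to [1, 14]. With one sort, Theorem 3 gives the results of [6] on stable infiniteness and shininess. We do not treat gentleness. Divided politeness and critical sets need at least two sorts, and we know of no earlier treatment of either.

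Section 2 fixes notation and recalls the theorem of [10]. Section 3 proves the two-sided theorem, Section 4 its converse, and Section 5 the bounds on guesses. Three supporting proofs are in the appendix.

## 2 Preliminaries

### 2.1 Signatures, Structures and Spectra

We use many-sorted first-order logic with equality. Signatures are countable and effectively presented, and domains are nonempty. A theory is the class of all models of a set of sentences. *Formula* means quantifier-free formula, and a theory is *decidable* if satisfiability of formulas in it is decidable. An *arrangement* of a finite set of variables is a consistent conjunction stating, for every two of them of the same sort, whether they are equal.

Fix a set $S$ of sorts. Every theory below has these sorts and possibly others. Whenever we form a combination $\mathcal T_1\oplus\mathcal T_2$, the two signatures share only the sorts in $S$ and their equality symbols. By purification, deciding $\mathcal T_1\oplus\mathcal T_2$ amounts to deciding conjunctions $\phi_1\wedge\phi_2$ with $\phi_i$ in the signature of $\mathcal T_i$.

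Let $\mathbb N=\{1,2,\dots\}$ and $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. For $X\subseteq S$, vectors in $\overline{\mathbb N}^X$ are ordered componentwise, and $\vee$ is the componentwise maximum. A vector is *finite* if it has no entry $\infty$. We write:

- $a_X$ for the restriction of $a$ to $X$, and $a_X=\infty$ if all these entries are $\infty$;
- $a^{[t]}$ for the vector with entries $\min(a_\sigma,t)$, where $t\in\overline{\mathbb N}$;
- $a[\sigma\mapsto s]$ for $a$ with its $\sigma$-entry replaced by $s$;
- ${\uparrow}M$ for the set of vectors lying above some member of $M$.

We view $\overline{\mathbb N}$ as the one-point compactification of $\mathbb N$. Then $\overline{\mathbb N}^X$ is compact and metrizable, its order is closed, and $a^{[t]}\to a$ as $t\to\infty$.

The *size* of an interpretation is the vector in $\overline{\mathbb N}^S$ listing the cardinalities of its domains, with $\infty$ for every infinite one. The *spectrum* $\mathit{Spec}_{\mathcal T}(\phi)$ is the set of sizes of $\mathcal T$-interpretations satisfying $\phi$.

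For finite $X$ and $n\in\mathbb N^X$, the formula $\mathit{atleast}(n)$ mentions $n_\sigma$ fresh variables of each sort $\sigma\in X$ and says that they are distinct. Conjoining it to $\phi$ restricts the spectrum to the vectors $a$ with $a_X\ge n$.

The following facts are standard (see [3, Theorem 2.5] for the second).

**Lemma 1.**

(a) Every spectrum is closed.

(b) $\phi_1\wedge\phi_2$ is $\mathcal T_1\oplus\mathcal T_2$-satisfiable iff $\mathit{Spec}_{\mathcal T_1}(\phi_1\wedge\delta)\cap\mathit{Spec}_{\mathcal T_2}(\phi_2\wedge\delta)\neq\emptyset$ for some arrangement $\delta$ of the variables shared by $\phi_1$ and $\phi_2$.

*Proof.* For (a), having size $a$ is expressed by a set of sentences. Each finite subset of it holds for all sizes close enough to $a$, so compactness applies.

In (b), one direction follows by taking reducts. For the other, take two interpretations of the same size. By the Löwenheim–Skolem theorem we may assume that their infinite domains are countable. Identify their domains for $S$ along bijections that match the values of the shared variables. ∎

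### 2.2 Polite Theories

A theory $\mathcal T$ is *stably infinite* w.r.t. $I$ if every satisfiable formula has a model in which all sorts of $I$ are infinite. It is *smooth* w.r.t. $P$ if every model of a formula can be replaced by one whose sorts in $P$ have any prescribed cardinalities that are at least the old ones.

Let $P\subseteq X\subseteq S$. A computable map $\mathit{wit}$ on formulas is a *strong witness w.r.t. $P$ that tolerates $X$* if the following hold for every $\phi$.

- **(W1)** $\phi$ is $\mathcal T$-equivalent to $\exists\vec w.\,\mathit{wit}(\phi)$, where $\vec w$ lists the new variables.
- **(W2)** Let $\delta$ be an arrangement of variables with sorts in $X$. If $\mathit{wit}(\phi)\wedge\delta$ is $\mathcal T$-satisfiable, then it has a *finite witness*: a model in which every element of a sort in $P$ is the value of one of its variables.

For $X=P$ this is the usual notion of a *strong witness*. A theory is *strongly polite* w.r.t. $P$ if it is smooth and has a strong witness w.r.t. $P$. Since a formula has finitely many variables, these notions are of interest only for finite $P$.

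Sheng et al. consider three conditions on a theory and disjoint sets of sorts $I,P$. Each refers to replacing a model of a formula by another model of that formula.

- **(C1)** The theory is strongly polite w.r.t. $P$, and the sorts in $I$ can be made infinite without changing the cardinalities of those in $P$.
- **(C2)** The theory has a strong witness w.r.t. $P$. The sorts in $I$ can be made infinite without enlarging those in $P$. Smoothness w.r.t. $P$ holds with infinite sorts of $I$ staying infinite.
- **(C3)** The theory is stably infinite w.r.t. $I$. Smoothness and strong witnessing w.r.t. $P$ both hold with infinite sorts of $I$ staying infinite.

**Theorem 1 ([10, Section 4.1]).** Let $S=I\uplus P$. Let $\mathcal T_1$ be stably infinite w.r.t. $I$, and let $\mathcal T_2$ satisfy one of (C1)–(C3) with a witness $\mathit{wit}$ that tolerates $S$. Let $V$ consist of all variables of $\mathit{wit}(\phi_2)$ with sorts in $P$, and those with sorts in $I$ that also occur in $\phi_1$. Then $\phi_1\wedge\phi_2$ is satisfiable iff, for some arrangement $\delta$ of $V$, the formula $\phi_1\wedge\delta$ is $\mathcal T_1$-satisfiable and $\mathit{wit}(\phi_2)\wedge\delta$ is $\mathcal T_2$-satisfiable.

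Tolerance of $S$ is not part of the statement in [10], but the proof there uses it. Remark 1 shows that it is needed. By Lemma 2, a decidable $\mathcal T_2$ as above always has such a witness.

## 3 A Blend of Two Polite Theories

From now on,
$$S=I\uplus P_1\uplus P_2,\qquad F=P_1\cup P_2,$$
where $F$ is finite and $I$ may be infinite. The theory $\mathcal T_i$ will be polite on $P_i$. We say that it *owns* the sorts in $O_i=F\setminus P_i$. When only one theory is under discussion we drop the index.

### 3.1 Two-Sided Combination Theorem

**Definition 1.** $\mathcal T$ is *expandable* w.r.t. $(I,P)$ if for every formula $\phi$, every $a\in\mathit{Spec}_{\mathcal T}(\phi)$ and every $y\in\overline{\mathbb N}^P$ with $y\ge a_P$, there is $b\in\mathit{Spec}_{\mathcal T}(\phi)$ with $b_P=y$ and $b_I=\infty$. It is *hybrid polite* w.r.t. $(I,P)$ if it also has a strong witness w.r.t. $P$.

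The owned sorts are not mentioned, so they may change size when $P$ is expanded or shrunk. For $P=\emptyset$, hybrid politeness is just stable infiniteness w.r.t. $I$. In general it unifies the three cases of Theorem 1.

**Proposition 1.** Each of (C1), (C2) and (C3) is equivalent to hybrid politeness w.r.t. $(I,P)$.

A polite theory needs enough room in $P$, and it can supply a certain amount of room in $O$. The next definition records both amounts.

**Definition 2.** The *envelope* of $\phi$ is
$$E(\phi)=\{z\in\overline{\mathbb N}^F \mid a_P\le z_P\text{ and }a_O\ge z_O\text{ for some }a\in\mathit{Spec}_{\mathcal T}(\phi)\}.$$
We write $E_i$ for envelopes in $\mathcal T_i$ w.r.t. $P_i$.

**Definition 3.** For $z\in\overline{\mathbb N}^F$, let $J(z)=\{\sigma\mid z_\sigma=\infty\}$. A point $z$ of a set $G\subseteq\overline{\mathbb N}^F$ is *rigid* in $G$ (w.r.t. $P$) if $z[\sigma\mapsto s]\notin G$ for all $\sigma\in J(z)\cap P$ and $s\in\mathbb N$. A set $J\subseteq F$ is *mixed* if it meets both $P_1$ and $P_2$. It is *critical* for $\mathcal T$ if it is mixed and equals $J(z)$ for a rigid point $z$ of some envelope $E(\phi)$.

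Informally, $J$ is critical when keeping its owned sorts infinite can force all its polite sorts to be infinite. Suppose that $\tau$ is polite and $\sigma$ is owned. If $\sigma$ is the sort of pairs over $\tau$, then $\{\sigma,\tau\}$ is critical. If $\sigma$ is the sort of lists over $\tau$, it is not.

**Theorem 2.** Let $\mathcal T_i$ be hybrid polite w.r.t. $(I,P_i)$ for $i=1,2$. For formulas $\phi_1,\phi_2$ with shared variables $V$, the following are equivalent:

1. $\phi_1\wedge\phi_2$ is $\mathcal T_1\oplus\mathcal T_2$-satisfiable;
2. $E_1(\phi_1\wedge\delta)\cap E_2(\phi_2\wedge\delta)\neq\emptyset$ for some arrangement $\delta$ of $V$.

Suppose moreover that no set is critical for both theories. Then the intersection in 2 contains a finite vector whenever it is nonempty. If in addition both theories are decidable, then so is $\mathcal T_1\oplus\mathcal T_2$.

If $P_1=\emptyset$, no set is mixed, so the condition on critical sets is vacuous. The condition also holds if one theory keeps its owned sorts finite, as in the next example.

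**Example 1.** Let $S=\{\mathsf{int},\mathsf{BV4},\mathsf{color}\}$. Let $\mathcal T_1$ consist of linear integer arithmetic, bit-vectors of width 4, and an uninterpreted function from $\mathsf{color}$ to $\mathsf{BV4}$. Let $\mathcal T_2$ consist of lists of integer/bit-vector pairs and three distinct constants that exhaust $\mathsf{color}$. Neither theory is stably infinite w.r.t. $S$, so Theorem 1 applies to this pair in neither order.

Take $I=\{\mathsf{int}\}$, $P_1=\{\mathsf{color}\}$ and $P_2=\{\mathsf{BV4}\}$. Then $\mathcal T_1$ is hybrid polite because unnamed colors can be added or removed freely. So is $\mathcal T_2$, because lists are strongly polite w.r.t. their element sorts [9]. The owned sorts are finite, so Theorem 2 applies. ∎

The condition on critical sets also holds when the sorts are built in layers, even if the layers alternate between the theories.

**Corollary 1.** Let $\mathcal T_i$ be decidable and hybrid polite w.r.t. $(I,P_i)$ for $i=1,2$, and let $\prec$ be a linear order on $F$. Suppose that for each $i$ and $\sigma\in P_i$, every $\mathcal T_i$-model of a formula can be replaced by one in which $\sigma$ is finite, no sort of $P_i$ is larger, and each infinite sort $\tau\in O_i$ with $\tau\prec\sigma$ is still infinite. Then $\mathcal T_1\oplus\mathcal T_2$ is decidable.

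*Proof.* Let $J$ be mixed, and let its greatest element $\sigma$ lie in $P_i$. Given $z\in E_i(\phi)$ with $J(z)=J$, apply the hypothesis to $\phi\wedge\mathit{atleast}(z_{O_i\setminus J})$ and a model showing that $z\in E_i(\phi)$. This gives $z[\sigma\mapsto s]\in E_i(\phi)$ for some finite $s$. So $J$ is not critical for $\mathcal T_i$. ∎

Without any condition on critical sets, decidability fails. Let $h(k)\in\overline{\mathbb N}$ be the running time of the $k$th Turing machine on empty input. Whether $s\le h(k)$ is decidable for finite $s$, but whether $h(k)=\infty$ is not.

**Example 2.** Let $I=\emptyset$, $P_1=\{\tau\}$ and $P_2=\{\sigma\}$. Let $\mathcal T_1$ have nullary predicates $Q_k$, where $Q_k$ implies that the size $a$ satisfies $a_\sigma\le\min(a_\tau,h(k))$. Let $\mathcal T_2$ say that $a_\tau+1\le a_\sigma$, where $\infty+1=\infty$.

Both theories are smooth on their polite sort, and the minimal size of that sort is computable. By Lemma 2 below, each is decidable and strongly polite on it. Yet $Q_k$ is satisfiable in the combination iff $h(k)=\infty$. Here $\{\sigma,\tau\}$ is critical for both theories. ∎

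### 3.2 Proof of Theorem 2

Write $U(\phi)=\{a_P\mid a\in\mathit{Spec}_{\mathcal T}(\phi)\}$. We begin by relating witnesses to minimal sizes, following [2].

**Lemma 2.**

(a) If $\mathcal T$ is hybrid polite w.r.t. $(I,P)$, then for each $\phi$ there is a finite set $M(\phi)\subseteq\mathbb N^P$ with $U(\phi)={\uparrow}M(\phi)$. If $\mathcal T$ is decidable, $M(\phi)$ can be computed.

(b) If $\mathcal T$ is expandable w.r.t. $(I,P)$ and such sets $M(\phi)$ can be computed, then $\mathcal T$ is decidable and has a strong witness w.r.t. $P$ that tolerates $I\cup P$.

For $x\in\mathbb N^O$, let $M(\phi,x)=M(\phi\wedge\mathit{atleast}(x))$.

**Lemma 3.** Let $\mathcal T$ be hybrid polite w.r.t. $(I,P)$.

(a) $E(\phi)$ is closed. It is also closed under raising entries in $P$ and lowering entries in $O$.

(b) For each $z\in E(\phi)$ there is $b\in\mathit{Spec}_{\mathcal T}(\phi)$ with $b_I=\infty$, $b_P=z_P$ and $b_O\ge z_O$.

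(c) If $z_O$ is finite, then $z\in E(\phi)$ iff $m\le z_P$ for some $m\in M(\phi,z_O)$.

*Proof.* Part (a) holds because the spectrum is compact and the order is closed. Part (c) follows from the definitions.

For (b) and each finite $t$, the formula $\phi\wedge\mathit{atleast}(z_O^{[t]})$ has a model whose size on $P$ is at most $z_P$. Expandability gives $b^t\in\mathit{Spec}_{\mathcal T}(\phi)$ with $b^t_I=\infty$, $b^t_P=z_P$ and $b^t_O\ge z_O^{[t]}$. Take $b$ to be a limit point of this sequence. It lies in the spectrum by Lemma 1(a). ∎

Part (b) lets a theory match the requested sizes on $P$, but it may overshoot on $O$, and the other theory must then adjust in turn. As in Tarski's fixed-point theorem [12], we avoid this back-and-forth by starting at a maximal point. Fix formulas $\psi_1,\psi_2$ and write $E_i=E_i(\psi_i)$.

**Lemma 4 (Main Lemma).** $\mathit{Spec}_{\mathcal T_1}(\psi_1)\cap\mathit{Spec}_{\mathcal T_2}(\psi_2)\neq\emptyset$ iff $E_1\cap E_2\neq\emptyset$.

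*Proof.* If $a$ lies in both spectra, then $a_F\in E_1\cap E_2$.

Conversely, suppose that the compact set $E_1\cap E_2$ is nonempty. Maximizing one coordinate after another gives a maximal element $z$. By Lemma 3(b), there is $b\in\mathit{Spec}_{\mathcal T_1}(\psi_1)$ with $b_I=\infty$, $b_{P_1}=z_{P_1}$ and $b_{P_2}\ge z_{P_2}$.

Clearly $b_F\in E_1$. Also $b_F\in E_2$, since it arises from $z$ by raising entries in $P_2$. Maximality gives $b_F=z$. Hence the vector that equals $z$ on $F$ and $\infty$ on $I$ lies in the first spectrum. By symmetry it lies in the second. ∎

Lemmas 1(b) and 4 prove the equivalence of 1 and 2.

**Lemma 5.** If no set is critical for both theories and $E_1\cap E_2\neq\emptyset$, then $E_1\cap E_2$ contains a finite vector.

*Proof.* Choose $z\in E_1\cap E_2$ with as few infinite entries as possible, and suppose that $J=J(z)$ is nonempty.

If $J\subseteq P_i$ for some $i$, then $z_{O_i}$ is finite. By Lemma 3(c), we can lower $z_{P_i}$ to a finite vector while staying in $E_i$. Otherwise $J$ is mixed, so $z$ is not rigid in $E_i$ for some $i$. Then we can lower one infinite entry in $P_i$ to a finite value while staying in $E_i$.

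In both cases the new vector remains in the other envelope, because the other theory owns $P_i$. This contradicts the choice of $z$. ∎

It remains to decide whether $E_1\cap E_2\neq\emptyset$ when both theories are decidable. Membership of a finite vector in $E_i$ is then decidable by Lemmas 2(a) and 3(c).

Let $Z_0$ contain only the all-ones vector. Given a finite set $Z_r\subseteq\mathbb N^F$, proceed as follows.

1. If $Z_r$ is empty, reject.
2. If some $z\in Z_r$ lies in $E_1\cap E_2$, accept.
3. Otherwise, for each $z\in Z_r$ choose $i$ with $z\notin E_i$. The *children* of $z$ are obtained by replacing $z_{P_i}$ with $z_{P_i}\vee m$, for $m\in M_i(\psi_i,z_{O_i})$. Let $Z_{r+1}$ be the set of all children.

By Lemma 3(c), each child lies in $E_i$ and is strictly greater than its parent. Acceptance is clearly correct.

Suppose that $E_1\cap E_2\ne\emptyset$, and take a finite $z^*$ in it by Lemma 5. Let $z\le z^*$ be expanded using theory $i$. The vector with parts $z^*_{P_i}$ and $z_{O_i}$ lies in $E_i$, so some $m\in M_i(\psi_i,z_{O_i})$ is at most $z^*_{P_i}$. Thus $z$ has a child below $z^*$. The procedure therefore never rejects. There is no infinite increasing chain below $z^*$, so it accepts.

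Suppose that $E_1\cap E_2=\emptyset$ and the procedure runs forever. König's lemma gives an infinite chain in which each vector is a child of the previous one. A child produced by theory $i$ lies in $E_i$, so it is expanded using the other theory. Hence the chain alternates between $E_1$ and $E_2$. It is increasing, so it converges, and its limit lies in both closed sets. This is a contradiction, so the procedure rejects.

Running the procedure with $\psi_i=\phi_i\wedge\delta$ for each arrangement $\delta$ of $V$ completes the proof of Theorem 2. ∎

The argument for rejection did not use critical sets. So even when there is a common critical set, the procedure halts on every unsatisfiable input.

## 4 Politeness and Combinability

### 4.1 Exactness Theorem

For a family $\mathcal J$ of mixed sets, let $\mathfrak H_i(\mathcal J)$ be the class of decidable theories that are hybrid polite w.r.t. $(I,P_i)$ and have all their critical sets in $\mathcal J$.

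**Theorem 3.** Partition the mixed subsets of $F$ into two families $\mathcal J_1$ and $\mathcal J_2$, either of which may be empty. For any theory $\mathcal T_2$, the following are equivalent:

1. $\mathcal T_2\in\mathfrak H_2(\mathcal J_2)$;
2. $\mathcal T_1\oplus\mathcal T_2$ is decidable for every $\mathcal T_1\in\mathfrak H_1(\mathcal J_1)$.

The same holds with the indices 1 and 2 exchanged.

In the language of [6], the two classes are each other's Galois duals. For example, take $I=\emptyset$ and let $\mathcal J_1$ contain all mixed sets. A theory can then be combined with every decidable theory that is strongly polite on $P_1$ iff it is decidable, is strongly polite on the complement $P_2$, and has no critical set.

Taking $P_1=\emptyset$, and using Proposition 1 and Lemma 2, settles the setting of Theorem 1.

**Corollary 2.** Let $S=I\uplus P$ with $P$ finite. A theory has a decidable combination with every decidable theory that is stably infinite w.r.t. $I$ iff it is decidable and satisfies (C1). In that case it has a strong witness w.r.t. $P$ that tolerates $S$. Dually, a theory has a decidable combination with every decidable theory satisfying (C1) iff it is decidable and stably infinite w.r.t. $I$.

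### 4.2 Proof of Theorem 3

Theorem 2 shows that 1 implies 2, so we assume 2. We write $(y,x)$ for the vector with $P_1$-part $y$ and $P_2$-part $x$.

Our test theories are built from families $(C_k)$ of closed subsets of $\overline{\mathbb N}^S$, indexed by $\mathbb N$ or by $\overline{\mathbb N}^{P_2}$. The theory $\mathcal T_C$ has the sorts $S$ and one nullary predicate $Q_k$ for each index. Its axioms say that at most one $Q_k$ holds, and that $Q_k$ forces the size to lie in $C_k$. The latter is expressible because the complement of $C_k$ is a union of basic open sets, each defined by a cardinality sentence.

Thus $Q_k$ has spectrum $C_k$. Let $G_k$ be its envelope w.r.t. $P_1$.

**Lemma 6.** Suppose that:

- **(T1)** for each $(y,x)\in G_k$ there is $c\in C_k$ with $c_I=\infty$, $c_{P_1}=y$ and $c_{P_2}\ge x$;
- **(T2)** from $k$ and a finite $x$ one can compute a finite set $B\subseteq\mathbb N^{P_1}$ with $\{y\mid(y,x)\in G_k\}={\uparrow}B$;
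- **(T3)** if $z$ is rigid in $G_k$ and $J(z)$ is mixed, then $J(z)\in\mathcal J_1$.

Then $\mathcal T_C\in\mathfrak H_1(\mathcal J_1)$.

For every such family, assumption 2 and Lemma 1(b) give an algorithm that takes $\phi$ and $k$ and decides whether $\mathit{Spec}_{\mathcal T_2}(\phi)$ meets $C_k$.

For $x\in\overline{\mathbb N}^{P_2}$, let
$$D_x=\{c\in\overline{\mathbb N}^S\mid c_I=\infty,\ c_{P_2}=x\}.$$
Its envelope is $\{(y',x')\mid x'\le x\}$. So a family of such sets satisfies (T1) and (T3), and (T2) only asks us to decide $x'\le x$ for finite $x'$. Below, $U(\phi)$ refers to $\mathcal T_2$ and $P_2$.

*Step 1: $\mathcal T_2$ is expandable.* Otherwise there are $\phi$, $a\in\mathit{Spec}_{\mathcal T_2}(\phi)$ and $x\ge a_{P_2}$ such that the spectrum misses $D_x$. Let $C_k=D_x\cup\{a\}$ if $h(k)<\infty$, and $C_k=D_x$ otherwise. Adding $a$ does not change the envelope, so Lemma 6 applies. The spectrum meets $C_k$ iff $h(k)<\infty$, a contradiction.

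In particular, $U(\phi)$ is upward closed, and $x\in U(\phi)$ iff the spectrum meets $D_x$.

*Step 2: whether $x\in U(\phi)$ is decidable, given $\phi$ and $x\in\overline{\mathbb N}^{P_2}$.* Use the family $(D_x)$.

*Step 3: if $x\in U(\phi)$, then $x^{[t]}\in U(\phi)$ for some finite $t$.* Suppose not, and let $C_k=D_{x^{[h(k)]}}$. Whether $x'\le x^{[h(k)]}$ is decidable for finite $x'$, so Lemma 6 applies. The spectrum meets $C_k$ iff $h(k)=\infty$, a contradiction.

*Step 4: $\mathcal T_2$ is decidable and hybrid polite.* We compute a basis of $U=U(\phi)$ in the manner of Valk and Jantzen [18]. Using Step 2, search for a finite $t$ such that
$$x^{[t]}\in U\quad\text{for all }x\in U\cap\{1,\dots,t,\infty\}^{P_2}.$$
By Dickson's lemma, the finite vectors in $U$ have finitely many minimal elements. By Step 3, every member of $U$ lies above one of them. So any $t$ bounding their entries passes the test, and the search ends.

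Let $t$ pass the test, and let $x\in U$. Raising all entries of $x$ that exceed $t$ to $\infty$ stays in $U$ and does not change $x^{[t]}$. Hence $x^{[t]}\in U$. It follows that $U={\uparrow}(U\cap\{1,\dots,t\}^{P_2})$, and Lemma 2(b) applies.

*Step 5: no $J\in\mathcal J_1$ is critical for $\mathcal T_2$.* Suppose that $(y,x)$ is rigid in $E_2(\phi)$ and that $J=J(y,x)$ belongs to $\mathcal J_1$. For $s\in\mathbb N$, let $g(s)$ be the least finite $t\ge s$ such that
$$(y^{[t]},\,x[\sigma\mapsto s])\notin E_2(\phi)\quad\text{for all }\sigma\in J\cap P_2. \tag{1}$$
Such a $t$ exists by rigidity, because $E_2(\phi)$ is closed. The function $g$ is computable by Step 4 and Lemma 3(c). It is nondecreasing by Lemma 3(a). With $g(\infty)=\infty$ it is continuous on $\overline{\mathbb N}$, since $g(s)\ge s$.

Put $\mu(x')=\min\{x'_\sigma\mid\sigma\in J\cap P_2\}$, and define
$$G_k=\bigl\{(y',x')\ \big|\ x'\le x,\ \ \mu(x')\le h(k),\ \ y'\ge y^{[g(\mu(x'))]}\bigr\},$$
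$$C_k=\{c\mid c_I=\infty,\ c_F\in G_k\}.$$
The set $G_k$ is closed, and it is closed under raising $y'$ and lowering $x'$. So it is indeed the envelope of $Q_k$, and (T1) holds. For (T2) and finite $x'$, take $B=\{y^{[g(\mu(x'))]}\}$ if the first two conditions hold, and $B=\emptyset$ otherwise.

For (T3), let $(y',x')$ be rigid in $G_k$ with $J(y',x')$ mixed. If $\mu(x')$ were finite, the lower bound on $y'$ would be finite, and an infinite entry of $y'$ could be lowered. So $\mu(x')=\infty$. Since $x'\le x$, the vector $x'$ is infinite exactly on $J\cap P_2$. The lower bound on $y'$ is now $y$, so rigidity makes $y'$ infinite exactly on $J\cap P_1$. Thus $J(y',x')=J\in\mathcal J_1$.

By Lemmas 6 and 4, we can therefore decide whether $G_k$ meets $E_2(\phi)$. If $h(k)=\infty$, both sets contain $(y,x)$.

If $h(k)<\infty$, suppose that both contain some $(y',x')$. Then $s=\mu(x')$ is finite and equals $x'_\sigma$ for some $\sigma\in J\cap P_2$. We have $x'\le x[\sigma\mapsto s]$ and $y'\ge y^{[g(s)]}$. Lemma 3(a) gives $(y^{[g(s)]},x[\sigma\mapsto s])\in E_2(\phi)$, contrary to (1).

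So we can decide whether $h(k)=\infty$, a contradiction. Steps 4 and 5 show that $\mathcal T_2\in\mathfrak H_2(\mathcal J_2)$. ∎

Different families $\mathcal J$ give different classes. Indeed, in the construction of Step 5, let $(y,x)$ be $\infty$ on $J$ and $1$ elsewhere, let $g$ be the identity, and replace $h(k)$ by $\infty$. The resulting theory has $J$ as its only critical set.

## 5 The Number of Guesses

When the witnesses tolerate $S$, the iteration of Section 3.2 can be replaced by a single guess, as in Theorem 1.

Let $\mathcal T_i$ be expandable w.r.t. $(I,P_i)$, with a strong witness $\mathit{wit}_i$ w.r.t. $P_i$ that tolerates $S$. For $P_1=\emptyset$ we may take $\mathit{wit}_1$ to be the identity, so this includes the setting of Theorem 1. Let $\psi_i=\mathit{wit}_i(\phi_i)$, with the new variables of each formula chosen fresh for both inputs and for the other witness. Let $V$ be the set of variables shared by $\psi_1$ and $\psi_2$. For $\sigma\in P_i$, let $W_\sigma$ be the set of variables of sort $\sigma$ in $\psi_i$ that are not in $V$, and let $p_\sigma=|W_\sigma|$.

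A *guess* is a pair $(\delta,k)$, where $\delta$ is an arrangement of $V$ and $0\le k_\sigma\le p_\sigma$ for each $\sigma\in F$. Let $\delta^k$ extend $\delta$ with $k_\sigma$ fresh variables of each sort $\sigma\in F$, each in a class of its own. Let $\mathit{cover}_i$ be the formula saying that, for each $\sigma\in P_i$, every variable in $W_\sigma$ equals some variable of $\delta^k$.

**Theorem 4.** Under these hypotheses, the following are equivalent:

1. $\phi_1\wedge\phi_2$ is $\mathcal T_1\oplus\mathcal T_2$-satisfiable;
2. for some guess $(\delta,k)$, the formula $\psi_i\wedge\delta^k\wedge\mathit{cover}_i$ is $\mathcal T_i$-satisfiable for $i=1,2$.

*Proof.* Assume 1. By (W1), there is a model of $\psi_1\wedge\psi_2$. Let $\delta$ be its arrangement of $V$. Let $k_\sigma$ count the values taken by $W_\sigma$ and not by $V$, and assign those values to the fresh variables of $\delta^k$. This gives 2.

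Assume 2, and let $z_\sigma$ be the number of classes of sort $\sigma\in F$ in $\delta^k$. Fix $i$ and a model of $\psi_i\wedge\delta^k\wedge\mathit{cover}_i$. Let $\delta'$ be its arrangement of the variables of $\delta^k$ together with the sets $W_\sigma$ for $\sigma\in P_i$. Because of $\mathit{cover}_i$, this arrangement still has $z_\sigma$ classes of each sort $\sigma\in F$.

A finite witness of $\psi_i\wedge\delta'$ has exactly $z_\sigma$ elements for $\sigma\in P_i$, so in particular $z_\sigma\ge1$. It has at least $z_\sigma$ elements for $\sigma\in O_i$. Thus $z\in E_i(\psi_i\wedge\delta)$ for both $i$. By Theorem 2, $\psi_1\wedge\psi_2$ is satisfiable, and (W1) gives 1. ∎

If $V$ has $\beta(V)$ arrangements, the number of guesses is
$$\beta(V)\prod_{\sigma\in F}(p_\sigma+1).$$
For fixed $V$ and $F$, this is polynomial in the number of unshared variables. Equalities among those variables are left to the solver in whose formula they occur.

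The bound is exact. The proof uses the fooling-set method of communication complexity [4].

**Theorem 5.** Fix a finite set $V$ of variables with sorts in $S$ that contains a variable of each sort in $F$, and fix numbers $p_\sigma\ge0$. There are decidable theories $\mathcal T_1,\mathcal T_2$ with witnesses as in Theorem 4 that have the following property. Let $\mathcal G$ be any set and $A_1,A_2$ any relations such that, for all inputs with these parameters,
$$\phi_1\wedge\phi_2\text{ is satisfiable}\iff A_1(\phi_1,\gamma)\text{ and }A_2(\phi_2,\gamma)\text{ for some }\gamma\in\mathcal G.$$
Then $|\mathcal G|\ge\beta(V)\prod_{\sigma\in F}(p_\sigma+1)$.

*Proof.* Let $\mathcal T_i$ have nullary predicates $Q^i_x$ for $x\in\mathbb N^{O_i}$, where $Q^i_x$ forces the size on $O_i$ to be exactly $x$. This theory is decidable and expandable. Unnamed elements of the sorts in $P_i$ can be discarded. So we obtain a witness tolerating $S$ by adding one variable for each sort of $P_i$ that has none.

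For a guess $u=(\delta,k)$, define $z$ as in the previous proof, and let
$$\phi_i^u=\delta\wedge Q^i_{z_{O_i}}\wedge\theta_i.$$
Here $\theta_i$ mentions $p_\sigma$ unshared variables of each sort $\sigma\in P_i$. It says that the first $k_\sigma$ of them differ from each other and from the variables in $V$. Then $\phi_1^u\wedge\phi_2^u$ is satisfiable, so some $\gamma_u\in\mathcal G$ is related to both conjuncts.

Suppose that $\gamma_u=\gamma_{u'}$, where $u'=(\delta',k')$ has vector $z'$. Then $\phi_1^u\wedge\phi_2^{u'}$ is satisfiable. This forces $\delta=\delta'$, $z_{P_1}\le z'_{P_1}$ and $z'_{P_2}\le z_{P_2}$. Exchanging $u$ and $u'$ gives the reverse inequalities. Hence $z=z'$ and $u=u'$. So $u\mapsto\gamma_u$ is injective. ∎

**Remark 1.** A witness that tolerates only $P$ is not enough for Theorem 1. Let $I=\{\sigma\}$ and $P=\{\tau\}$. Let $\mathcal T_2$ have a binary predicate $R$ on $\sigma$, and let it say that $\tau$ has at least two elements whenever $R$ relates two distinct elements. By Lemma 2(b) and Proposition 1, it satisfies (C1).

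Redefine a strong witness on the single formula $R(x,y)$ to be $R(x,y)\wedge w=w$, with $w$ of sort $\tau$. It remains a strong witness w.r.t. $P$, because a finite witness may identify $x$ and $y$. Let $\mathcal T_1$ say that $\tau$ has one element, and take $\phi_1=(x\ne y)$ and $\phi_2=R(x,y)$. Both theories accept the arrangement with $x\neq y$, but $\phi_1\wedge\phi_2$ is unsatisfiable.

## 6 Conclusion

Politeness can be divided between two theories sort by sort, provided that no set of sorts is critical for both. For every such division, the resulting classes are maximal with respect to each other. When a single guess suffices in the sense of Section 5, an arrangement of the shared variables and one counter per polite sort are enough, and their number cannot be reduced.

Several questions remain. The polite sorts are finite in number, as the notion of a strong witness requires, and we have no exact two-sided theorem for infinitely many of them. We have not bounded the number of rounds of the procedure in Section 3.2. Finally, we have not measured whether the smaller set of guesses speeds up an actual solver.

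## A Appendix

### A.1 Proof of Lemma 2

(a) Consider the arrangements $\delta$ of the variables of $\mathit{wit}(\phi)$ with sorts in $P$ for which $\mathit{wit}(\phi)\wedge\delta$ is satisfiable. Let $M(\phi)$ contain, for each of them, the vector counting its classes of each sort. This set is computable if $\mathcal T$ is decidable.

By (W2) and (W1), each of these vectors lies in $U(\phi)$. Expandability then gives ${\uparrow}M(\phi)\subseteq U(\phi)$. Conversely, every model of $\phi$ extends to a model of $\mathit{wit}(\phi)$ and of some such $\delta$. It has at least as many elements of each sort as $\delta$ has classes.

(b) A formula $\phi$ is satisfiable iff $M(\phi)\neq\emptyset$, so $\mathcal T$ is decidable. With $\delta$ ranging over the arrangements of all variables of $\phi$, put
$$\mathit{wit}(\phi)=\phi\wedge\bigvee_{\delta}\ \bigvee_{m\in M(\phi\wedge\delta)}\bigl(\delta\wedge\mathit{atleast}(m)\bigr).$$
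Every model of $\phi$ satisfies some $\delta$ and has size at least some $m\in M(\phi\wedge\delta)$ on $P$. This gives (W1).

For (W2), let $\delta'$ arrange variables with sorts in $I\cup P$. Let $\mathcal A$ satisfy $\mathit{wit}(\phi)\wedge\delta'$ through the disjunct for $(\delta,m)$. Let $W$ be the set of variables of $\mathit{wit}(\phi)\wedge\delta'$. For $\sigma\in P$, let $n_\sigma$ count the values that the variables of sort $\sigma$ in $W$ take in $\mathcal A$. Then $n\ge m$, so expandability gives a model $\mathcal B$ of $\phi\wedge\delta$ with size $n$ on $P$ and with all sorts of $I$ infinite.

The variables of $\phi$ are arranged in the same way in $\mathcal A$ and $\mathcal B$. The other variables of $W$ have sorts in $I\cup P$. So there is room to reassign them in $\mathcal B$ in such a way that all of $W$ is arranged as in $\mathcal A$. The result satisfies $\mathit{wit}(\phi)\wedge\delta'$, and $W$ names every element of the sorts in $P$. ∎

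### A.2 Proof of Proposition 1

Each of the three conditions provides a strong witness w.r.t. $P$. To prove expandability, start with a countable model of $\phi$ of size $a$, and let $y\ge a_P$, reading $\infty$ as $\aleph_0$.

- Under (C1), enlarge $P$ to $y$ and then make $I$ infinite.
- Under (C2), take these two steps in the opposite order.
- Under (C3), extend the model to $\mathit{wit}(\phi)$, and let $\delta$ be its arrangement of the variables of $\mathit{wit}(\phi)$ with sorts in $P$. Take a model of $\mathit{wit}(\phi)\wedge\delta$ with $I$ infinite, and pass to a finite witness with $I$ still infinite. Its size on $P$ is at most $a_P$. Now enlarge $P$ to $y$.

For the converse, we use Theorem 3 of [7]. It states that a theory over a countable signature is smooth w.r.t. $P$ if two conditions hold. First, every model of a formula can be replaced by one whose sorts in $P$ are finite and no larger. Second, every model of a formula can be replaced by one in which its finite sorts in $P$ have any prescribed finite cardinalities that are at least the old ones.

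Let $\mathcal T$ be hybrid polite, and let $\mathcal T'$ add axioms making the sorts in $I$ infinite. By expandability and Lemma 2(a), both theories have the same sets $U(\phi)={\uparrow}M(\phi)$. So $\mathcal T'$ satisfies the two conditions and is smooth w.r.t. $P$.

Consequently, every $\mathcal T$-model of a formula can be replaced by one with $I$ infinite and with any prescribed cardinalities on $P$ that are at least the old ones. This gives all the smoothness and infiniteness requirements in (C1)–(C3). For the witness in (C3), apply this replacement to a finite witness, keeping its size on $P$ and its arrangement of the variables with sorts in $P$. The result is a finite witness with $I$ infinite. ∎

### A.3 Proof of Lemma 6

Any formula $\phi$ can be effectively rewritten as a finite disjunction in which each disjunct fixes an arrangement of its variables and the truth values of its predicates. Discard the disjuncts that assert two different predicates.

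Each remaining disjunct has spectrum $\{c\in C\mid c\ge n\}$. Here $n_\sigma$ is the number of classes of sort $\sigma$, or $1$ if there are none. The set $C$ is $C_k$ if the disjunct asserts $Q_k$, and $\overline{\mathbb N}^S$ if it asserts no predicate. The whole space also satisfies (T1)–(T3). Let $G$ be the envelope associated with $C$.

Let $c\in C$ with $c\ge n$, and let $y\ge c_{P_1}$. Applying (T1) to $(y,c_{P_2})$ gives $c'\in C$ with $c'\ge n$, $c'_I=\infty$ and $c'_{P_1}=y$. So $\mathcal T_C$ is expandable. For the same reason, the envelope of the disjunct is
$$\{(y,x)\mid y\ge n_{P_1},\ (y,\,x\vee n_{P_2})\in G\}.$$
Let $B$ be the set that (T2) provides for $n_{P_2}$. The vectors $b\vee n_{P_1}$ with $b\in B$, collected over all disjuncts, form a set $M(\phi)$. By Lemma 2(b), $\mathcal T_C$ is decidable and hybrid polite.

Finally, a rigid point $(y,x)$ of $E_1(\phi)$ is rigid in the envelope of some disjunct. Then $(y,x\vee n_{P_2})$ is rigid in $G$: if an infinite entry $y_\sigma$ could be lowered within $G$, it could be lowered to a finite value that is at least $n_\sigma$. The two points have the same infinite entries, so (T3) places every critical set of $\mathcal T_C$ in $\mathcal J_1$. ∎
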